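\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, enumerate, hyperref}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem*{namedtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{enumerate1}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\newcommand\cB{\mathscr{B}} \newcommand\cE{\mathscr{E}}
\newcommand\cG{\mathscr{G}} \newcommand\cM{\mathscr{M}}
\newcommand\cO{\mathscr{O}} \newcommand\cU{\mathscr{U}}
\newcommand\cV{\mathscr{V}} \newcommand\cW{\mathscr{W}}
\newcommand\cX{\mathscr{X}} \newcommand\bX{\mathbf{X}}
\renewcommand\AA{\mathbb{A}} \newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}} \newcommand\ZZ{\mathbb{Z}}
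\newcommand\ga{\mathbb{G}_{\mathrm a}}
\newcommand\GL{\mathrm{GL}}
\renewcommand\H{\operatorname{H}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Res{\operatorname{R}}
\newcommand\rig{/\!\!/}
\newcommand\kb{\overline{k}}
\newcommand\ks{k^{\mathrm s}}

\begin{document}

\title{Fields of moduli beyond the tame case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bresciani and Vistoli proved that a variety with a structure is defined over its field of moduli if its automorphism group scheme is finite and linearly reductive, and its compression is dominated by a variety with a smooth rational point. We determine how far linear reductivity can be relaxed over arbitrary fields of characteristic $p$. The criterion holds for a class of finite group schemes, which we call mild, containing all those that are commutative or whose identity component is unipotent or diagonalizable. This is optimal: a class of finite group schemes closed under subquotients and products satisfies the criterion if and only if all its members are mild.

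We also prove that a variety of dimension $d$ with a smooth marked point and finite automorphism group scheme $G$ is defined over its field of moduli whenever $G$ contains no $\mu_\ell$ with $\ell\le d$ prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, and let $(X,\xi)$ be a variety over $\kb$ with an additional structure and finite automorphism group scheme $G$. Its \emph{field of moduli}, a notion due to Matsusaka and Shimura, is contained in each of its fields of definition, but need not be one of them. The quotient $X/G$, on the other hand, always has a canonical model $\bX$ over the field of moduli, called the \emph{compression}.

Dèbes and Emsalem \cite{DE} showed that rational points of $\bX$ can be used to descend a curve. Bresciani and Vistoli extended this to every dimension.

\begin{namedtheorem}[{Bresciani--Vistoli \cite[Theorem~5.4]{BV}}]
Assume that $X$ is integral and that $G$ is linearly reductive. If, over the field of moduli, there is a dominant rational map to $\bX$ from an integral algebraic space of finite type with a regular rational point, then $(X,\xi)$ is defined over its field of moduli.
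\end{namedtheorem}

In characteristic $0$ the hypothesis on $G$ is automatic. In characteristic $p$ it excludes every $G$ containing $\ZZ/p$ or $\alpha_p$. It enters through the Lang--Nishimura theorem for tame stacks, which is false for wild ones \cite[Theorem~4.1, Example~4.3]{BV2}. Later work \cite{Bre, BVY, BY} has greatly refined the applications of the criterion, but to our knowledge it has not removed this hypothesis. One would like to drop it altogether. We show that this is impossible, and find what should replace it.

\subsubsection*{Mild group schemes}
Call $G$ \emph{mild} if its identity component is a product $U\times D$, with $U$ unipotent and $D$ diagonalizable, and one of the two factors is centralized by all the elements of $G(\kb)$ of $p$-power order. The second condition is empty when one of the factors is trivial.

Our main result (Theorem~\ref{thm:main}) is that the criterion holds for every mild $G$, over every field. Conversely, if $G$ is not mild, then the criterion fails for some subquotient of a power of $G$ (Theorem~\ref{thm:optimal}). So there are exactly two maximal classes of finite group schemes that are closed under subquotients and products and satisfy the criterion. We also determine the fields over which no hypothesis on $G$ is needed (Proposition~\ref{prop:fields}). The optimality concerns classes: we do not decide which individual non-mild group schemes satisfy the criterion. Nor do we treat infinite automorphism groups.

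\subsubsection*{The Lang--Nishimura theorem for gerbes}
The main step is Theorem~\ref{thm:LN}: a finite gerbe with mild automorphism groups that has a point over $k(\!(t)\!)$ has a point over $k$. For étale gerbes this follows from a classical Galois-theoretic argument, close to that of \cite{DE}. Over perfect fields it follows from Florence's theorem on homogeneous spaces \cite{Fl}. An analogous statement for torsors over arbitrary fields is due to Florence and Gille \cite{FG}.

The new case is that of an imperfect field and a group that is neither reduced nor tame. There a point over $k(\!(t)\!)$ may involve extensions with inseparable residue field, and then it cannot simply be specialized. Instead we spread it over the affine line, as in the work of Katz and Gabber \cite{Ka}, and kill the remaining obstruction by a sequence of polynomial base changes. A forerunner of this passage from inseparable to separable extensions, for symbol algebras, is found in \cite{CFM}.

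\subsubsection*{Pointed varieties}
By \cite[Theorem~6.21]{BV}, a $d$-dimensional variety with a smooth marked point is defined over its field of moduli if $G$ is tame, étale, and of order prime to $d!$. The results of \cite[\S6]{BVY} cover non-reduced diagonalizable groups of order prime to $d!$. We prove (Theorem~\ref{thm:pointed}) that it is enough that $G$ contain no $\mu_\ell$ with $\ell\le d$ prime. Here $G$ need not be tame, étale, or even mild, and none of these primes can be omitted.

\section{Notations and conventions}\label{sec:conventions}

Throughout, $k$ is a field of characteristic $p>0$, with separable closure $\ks$ and absolute Galois group $\Gamma$. Cohomology is fppf. We write $\Phi$ for the Frobenius, $G[\Phi]$ for its kernel, and $\wp=\Phi-1$. Until the end of \S\ref{sec:LN} we set $K=k(\!(t)\!)$ and $s=1/t$, so that $k[s]\subset K$.

We use the formalism of \cite[\S\S3, 5]{BV}. A \emph{category of structured spaces} is a locally finitely presented fppf stack $\cM$ with a faithful cartesian functor to the stack of flat, finitely presented algebraic spaces. We call an object $(X,\xi)\in\cM(\kb)$ \emph{finite} if it is algebraic and its automorphism group scheme is finite. Its residual gerbe $\cG$ is then a finite gerbe over the field of moduli, and the object is defined over that field if and only if $\cG$ is neutral. The compression $\bX$ is the moduli space of the universal family $\cX\to\cG$. We always take $X$ separated; this is what ensures that $\cX$ has finite inertia, as required in \cite{BV}.

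The \emph{group} of a finite gerbe is the automorphism group scheme of a geometric point. The identity component, the Frobenius kernel, the center, commutators, and the multiplicative part of a commutative infinitesimal group are all compatible with flat base change. So each normal subgroup $N$ built from them defines a subgroup of the inertia, and a rigidification $\cG\to\cG\rig N$, which is a relative gerbe \cite[Appendix~A]{AOV}. If $N$ is central it descends to $k$. In that case the obstruction to lifting an object of $(\cG\rig N)(R)$ lies in $\H^2(R,N)$, and two liftings differ by twisting by an $N$-torsor.

Gerbes are smooth morphisms \cite[Tag~0DN8]{SP}, and a field-valued point of an algebraic stack lifts to some smooth chart \cite[Théorème~6.3]{LMB}. Hence Hensel's lemma and the implicit function theorem apply to gerbes.

A finite group scheme over an algebraically closed field is unipotent if and only if it contains no $\mu_\ell$ with $\ell$ prime, the case $\ell=p$ included \cite[XVII, 4.6.1]{SGA3}.

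\section{Unipotent, étale and infinitesimal gerbes}

If $Z$ is a finite commutative $k$-group, call a class in $\H^1(K,Z)$ \emph{small} if it comes from a class in $\H^1(k[[t]],Z)$ that vanishes at the closed point. By Hensel's lemma, small classes lift to small classes along every surjection $Z'\to Z$ of such groups, and they vanish if $Z$ is étale.

\begin{lemma}\label{lem:unipotent}
Let $Z$ be a finite commutative unipotent $k$-group.
\begin{enumerate1}
\item $\H^2(R,Z)=0$ for every $k$-algebra $R$.
\item Every class in $\H^1(K,Z)$ is the sum of a small class and a class coming from $\H^1(k[s],Z)$.
\end{enumerate1}
\end{lemma}

\begin{proof}
The group $Z$ has a filtration whose quotients are kernels of isogenies $\psi\colon\ga\to\ga$. For such a kernel we have $\H^2=0$ and $\H^1(R,\ker\psi)=R/\psi(R)$. This gives (1). It also gives (2) for these kernels, because $K=k[s]\oplus tk[[t]]$. Both kinds of classes in (2) lift along surjections, so (2) follows by induction on the filtration.
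\end{proof}

\begin{proposition}\label{prop:unipotent}
A finite gerbe $\cG$ with unipotent group is neutral. If moreover $\cG$ is étale, every object of $\cG(K)$ comes from $\cG(k[s])$.
\end{proposition}

\begin{proof}
We use induction on the order of the group. Let $Z$ be its center, which is non-trivial if the group is. By Lemma~\ref{lem:unipotent}(1), objects of $\cG\rig Z$ over any $k$-algebra lift to $\cG$. This proves the first statement. In the étale case it also shows that a given $x\in\cG(K)$ is a twist of $y_K$ by a $Z$-torsor, for some $y\in\cG(k[s])$. By Lemma~\ref{lem:unipotent}(2) this torsor is defined over $k[s]$, and we twist $y$ by it.
\end{proof}

\begin{lemma}\label{lem:etale}
Let $\cE$ be a finite étale gerbe, and $x\in\cE(K)$. After replacing $K$ with $k(\!(t^{1/n})\!)$ for some $n$, the point $x$ factors through a faithful morphism $\cE'\to\cE$, where $\cE'$ is a finite étale gerbe whose group is a $p$-group. In particular, $\cE$ is neutral.
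\end{lemma}

\begin{proof}
The gerbe $\cE$ corresponds to an extension $E$ of $\Gamma$ by a finite group, and $x$ to a homomorphism $\rho$ from the absolute Galois group of $K$ to $E$, compatible with the projections to $\Gamma$. Take for $n$ the prime-to-$p$ part of the order of the finite group. After the base change, $\rho$ maps the inertia group onto a $p$-group. The image of $\rho$ is an extension of $\Gamma$ by this $p$-group, and it defines $\cE'$. By Proposition~\ref{prop:unipotent}, $\cE'$ is neutral.
\end{proof}

The next result is needed only for finite base fields and in \S\S\ref{ssec:fields}--\ref{ssec:pointed}. The use of restricted Lie algebras in this context goes back to Hochschild \cite{Ho}.

\begin{proposition}\label{prop:height-one}
Let $\cG$ be a finite gerbe whose group $G$ has height one. There is a faithful morphism $\cG'\to\cG$, where $\cG'$ is a finite gerbe whose group is a power of $\mu_p$.
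\end{proposition}

\begin{proof}
A finite gerbe has a faithful vector bundle, for instance the pushforward of the structure sheaf of a finite flat chart. Its frame bundle $V$ is a form of $\GL_n/G$, and $\cG=[V/\GL_n]$. Set $H=\GL_n[\Phi]$. Since $G\subseteq H_{\kb}$, the quotient $H\backslash V$ is a torsor under $\GL_n/H\simeq\GL_n$, so it has a rational point. The fiber $Z\subseteq V$ over this point is a form of $H/G$, and $\cG=[Z/H]$.

All $p$-th powers in $\cO(Z)$ lie in $k$. So if $k'$ is the residue field of $Z$, then $S=\spec k'$ is a torsor under some $\mu_p^r$. Let $z\colon S\to Z$ be the closed point. The map $\Lie H\otimes k'\to T_zZ$ is surjective. Indeed, by the Poincaré--Birkhoff--Witt theorem for restricted Lie algebras, $\cO(H/G)$ is a truncated polynomial ring with tangent space $\Lie H/\Lie G$.

The group $\Res_{k'/k}H\rtimes\mu_p^r$ acts on the Weil restriction $\Res_{k'/k}Z$. Let $\Sigma$ be the stabilizer of $z$. By the above, $\Lie\Sigma\to\Lie\mu_p^r$ is surjective. Let $\theta_1,\dots,\theta_r$ be a basis of the target with $\theta_i^{[p]}=\theta_i$. Lift $\theta_1$ to an element $x_1$; replacing $x_1$ with a high $p$-power, we may assume it is semisimple. Then $\operatorname{ad}x_1$ is semisimple and its image maps to zero in $\Lie\mu_p^r$, so the centralizer of $x_1$ still surjects onto $\Lie\mu_p^r$. Continuing inside this centralizer, we get commuting semisimple liftings of all the $\theta_i$. They generate the Lie algebra of a height one subgroup $M\subseteq\Sigma$ of multiplicative type that surjects onto $\mu_p^r$.

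The inclusion $M\subseteq\Sigma$ is an $M$-equivariant structure on the object $z\in\cG(S)$, so it defines a morphism $[S/M]\to\cG$. The source is a gerbe banded by $\ker(M\to\mu_p^r)$. Take for $\cG'$ its rigidification by the kernel of this morphism on inertia.
\end{proof}

\begin{corollary}\label{cor:infinitesimal}
Assume that $\Br(k')[p]=0$ for every finite separable extension $k'/k$, as is the case if $k$ is perfect. Then every finite gerbe over $k$ with infinitesimal group is neutral.
\end{corollary}

\begin{proof}
Using Frobenius kernels and Proposition~\ref{prop:height-one}, we reduce to showing that $\H^2(k,M)=0$ when $M$ is a form of $\mu_p^n$. Over a suitable separable extension $k'$ of degree prime to $p$, the Galois group acts on the characters of $M$ through a $p$-group. Then $M_{k'}$ is an iterated extension of copies of $\mu_p$, and $\H^2(k',M)=0$. We conclude by corestriction.
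\end{proof}

\section{The main theorem}

\subsection{Mild group schemes}

\begin{definition}\label{def:mild}
A finite group scheme $G$ over an algebraically closed field of characteristic $p$ is \emph{mild} if the following conditions hold.
\begin{enumerate1}
\item $G^0=U\times D$, with $U$ unipotent and $D$ diagonalizable.
\item Either all the elements of $p$-power order of $G_{\mathrm{red}}$ centralize $U$, or they all centralize $D$.
\end{enumerate1}
\end{definition}

The factors $U$ and $D$ are unique, and normal in $G$. Finite group schemes that are linearly reductive, étale, unipotent or commutative are mild. So is every extension of an arbitrary finite group by a unipotent infinitesimal group, or by a diagonalizable infinitesimal group.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $(X,\xi)$ be a finite object of a category of structured spaces, with $X$ integral. Assume that there is a dominant rational map $Y\dashrightarrow\bX$, where $Y$ is an integral algebraic space of finite type over the field of moduli with a regular rational point.

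If the automorphism group scheme of $(X,\xi)$ is mild, then $(X,\xi)$ is defined over its field of moduli.
\end{theorem}

We deduce this from the following result, which is proved in \S\ref{sec:LN}.

\begin{theorem}\label{thm:LN}
Let $\cG$ be a finite gerbe over $k$ with mild group. If $\cG\bigl(k(\!(t)\!)\bigr)\neq\emptyset$, then $\cG$ is neutral.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k$ is the field of moduli. Call $G$ the automorphism group scheme. The stack $\cX$ is integral, so its inertia is flat over a dense open substack. This substack is a gerbe over an open subspace of $\bX$ \cite[Tag~06QJ]{SP}. Thus the generic fiber $\cX_\eta$ is a finite gerbe over $k(\bX)$. Its group is the stabilizer $S\subseteq G_\Omega$ of a geometric generic point $\spec\Omega\to X$.

Every subgroup $\mu_\ell\subseteq G_\Omega$ is defined over $\kb$, since it lies in $D_\Omega$ if $\ell=p$, and in $(G_{\mathrm{red}})_\Omega$ otherwise. It acts non-trivially on the reduced separated space $X$, so its fixed locus is closed and misses the generic point. Hence $S$ contains no $\mu_\ell$, and is unipotent.

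By Proposition~\ref{prop:unipotent} the gerbe $\cX_\eta$ is neutral, and we obtain a rational map $Y\dashrightarrow\cX\to\cG$. A regular rational point is smooth, so every dense open subspace of $Y$ has a point over $k(\!(t)\!)$. Now apply Theorem~\ref{thm:LN}.
\end{proof}

The following converse is proved in \S\ref{sec:counterexamples}. By a \emph{counterexample} we mean an object that satisfies the assumptions in the first paragraph of Theorem~\ref{thm:main}, but is not defined over its field of moduli.

\begin{theorem}\label{thm:optimal}
Let $G$ be a finite group scheme over an algebraically closed field $\Omega$ of characteristic $p$, and assume that $G$ is not mild. Then there is a finite group scheme $G'$ over $\FF_p$ with the following properties.
\begin{enumerate1}
\item $G'_\Omega$ is a subquotient of a power of $G$.
\item Over the rational function field $k=\FF_p(e_1,e_2,e_3,e_4)$ there is a counterexample with automorphism group scheme $G'_{\kb}$, in which $X$ is an affine space.
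\end{enumerate1}
\end{theorem}

\begin{corollary}
Consider a class of finite group schemes in characteristic $p$, closed under subquotients and finite products, for which membership is unaffected by extending the algebraically closed base field. No counterexample has its automorphism group scheme in the class if and only if all the members of the class are mild.

There are exactly two maximal classes with this property. They are given by the two alternatives in Definition~\ref{def:mild}.
\end{corollary}

\begin{proof}
The first statement combines Theorems \ref{thm:main} and \ref{thm:optimal}. Each alternative is preserved by products and subquotients, because subgroups of $U\times D$ are products, and elements of $p$-power order lift along surjections. Neither alternative implies the other. Finally, the product of a group violating the first with a group violating the second is not mild.
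\end{proof}

\subsection{Arbitrary finite group schemes}\label{ssec:fields}

Here is the simplest counterexample.

\begin{example}\label{ex:affine}
Let $M$ be a form of $\mu_p^r$ over $k$. Let $\cG_0$ be a non-neutral gerbe banded by $M$, and $\cV$ a faithful vector bundle of rank $n$ on $\cG_0$. Set $\cW=\cV[\Phi]$, and let $\cG\to\cG_0$ be the classifying stack of $\cW$. This is a non-neutral gerbe over $k$ with group $\alpha_p^n\rtimes\mu_p^r$.

The morphism $\cX=[\cV/\cW]\to\cG$ is a family of affine spaces, on whose fibers this group acts faithfully. So it makes $\cG$ into a category of structured spaces, whose unique geometric object has field of moduli $k$. On the other hand $\cX$ is the Frobenius pullback of $\cV$, on which $M$ acts trivially. Hence $\cX\simeq\cG_0\times\AA^n$, and the compression is $\AA^n_k$. This is a counterexample.

If $\cG_0$ is the $\mu_p$-gerbe of a division algebra of degree $p$, we may take $n=p$, and the group is $\alpha_p^p\rtimes\mu_p$.
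\end{example}

\begin{proposition}\label{prop:fields}
There is no counterexample with field of moduli $k$ if and only if $\Br(k')[p]=0$ for every finite separable extension $k'/k$.
\end{proposition}

\begin{proof}
If $\Br(k')[p]\ne0$, apply Example~\ref{ex:affine} with $M=\Res_{k'/k}\mu_p$.

Conversely, argue as in the proof of Theorem~\ref{thm:main}, with $G$ arbitrary. No non-trivial element of $G(\kb)$ fixes the generic point of $X$, so the stabilizer $S$ is infinitesimal. Hence $\cX_\eta\to\cG\rig G^0$ factors through $\spec k(\bX)$, and $\cG\rig G^0$ has a point over $K$. It has a rational point by Lemma~\ref{lem:etale}, and this lifts to $\cG$ by Corollary~\ref{cor:infinitesimal}.
\end{proof}

\subsection{The case of pointed spaces}\label{ssec:pointed}

A category of \emph{pointed} structured spaces is one in which the structure includes a smooth marked point \cite[\S5.3]{BV}.

\begin{theorem}\label{thm:pointed}
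Let $(X,x,\xi)$ be a finite object of a category of pointed structured spaces, with $X$ integral of dimension $d$. Assume that its automorphism group scheme $G$ has no subgroup isomorphic to $\mu_\ell$ with $\ell\le d$ prime. Then $(X,x,\xi)$ is defined over its field of moduli.
\end{theorem}

The hypothesis holds whenever the order of $G$ is prime to $d!$. It also holds when $G$ is étale and no prime $\ell\le d$ other than $p$ divides its order. In particular it is empty for curves, and for surfaces with étale automorphisms in characteristic $2$; for the latter, compare the description of neutral subgroups of $\GL_2$ in \cite{BY}.

No prime $\ell\le d$ can be omitted. The $\mu_\ell$-gerbe of a division algebra of degree $\ell$ has a faithful vector bundle of rank $\ell$. Adding a trivial bundle, we get a structure on $(\AA^d,0)$ with group $\mu_\ell$ that does not descend.

\begin{proof}
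The tangent space at $x$ defines a vector bundle $\cV$ of rank $d$ on the residual gerbe. A subgroup $\mu_\ell\subseteq G$ acting trivially on the tangent space acts trivially on all the infinitesimal neighborhoods of $x$, by linear reductivity, and hence on $X$. So $G$ acts on $\cV$ with unipotent kernel.

We show that any finite gerbe $\cG$ with such a bundle, whose group $G$ satisfies the hypothesis, is neutral. We use induction on the order of $G$. The assumptions are inherited by every gerbe that maps faithfully to $\cG$.

Suppose that $G$ is not étale. The Frobenius pullback of $\cV$ descends to $\cG\rig G[\Phi]$, whose group is a subgroup of $G^{(p)}$. By induction this gerbe has a rational point. Passing to the fiber over that point and applying Proposition~\ref{prop:height-one}, we may assume that $G$ is diagonalizable.

Suppose that $G$ is étale. For each prime, the stack of objects of $\cG$ equipped with a Sylow subgroup of their automorphism group is a gerbe, whose group is the normalizer of that subgroup. So we may assume that all Sylow subgroups are normal. Then $G=P\times G'$, with $P$ a $p$-group and $G'$ of order prime to $p$. If $P\neq1$, filter $\cV$ by taking successive $P$-invariants. The graded bundle is a faithful bundle on $\cG\rig P$, and we conclude by induction and Proposition~\ref{prop:unipotent}. If $P=1$, the degrees of the irreducible constituents of $\cV$ divide $|G|$ and are at most $d$. So they equal $1$, and $G$ is diagonalizable, as in \cite[Lemma~6.22]{BV}.

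We are left with a diagonalizable $G$ of order prime to $d!$, acting faithfully. This case is in \cite[\S6]{BVY}, and we recall the argument. The Galois group permutes the weights of $\cV$, which generate the character group. So the band becomes diagonalizable over an extension of degree dividing $d!$. Over this extension, each weight sends the class $c$ of $\cG$ to a Brauer class killed both by $|G|$ and by the multiplicity of the weight, hence to zero. So $c$ vanishes over the extension, and $c=0$ by corestriction.
\end{proof}

\section{The Lang--Nishimura theorem for mild gerbes}\label{sec:LN}

\subsection{Polynomials with prescribed fibers}

\begin{lemma}\label{lem:polynomial}
Assume that $k$ is infinite, and let $\Lambda$ be a finite étale commutative $k$-group killed by $p$. Let $a_1,\dots,a_r$ be distinct closed points of $\AA^1_k$, and let $\chi_i\in\H^1(k(a_i),\Lambda)$. There is a finite étale morphism $\phi\colon\AA^1_k\to\AA^1_k$ such that each $\chi_i$ vanishes on $\phi^{-1}(a_i)$.
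\end{lemma}

\begin{proof}
Let $k_i$ be the separable closure of $k$ in $k(a_i)$, so that $\H^1(k_i,\Lambda)=\H^1(k(a_i),\Lambda)$. Set $N=\prod_i\Res_{k_i/k}\Lambda$, and let $\epsilon_i\colon N_{k_i}\to\Lambda_{k_i}$ be the adjunction maps. By Shapiro's lemma they induce an isomorphism
\[
\H^1(k,N)\simeq\prod_i\H^1(k(a_i),\Lambda)\,.
\]
If $L/k$ is a finite Galois extension splitting $N$, with group $\Delta$, then $N(L)$ embeds in some $\FF_p[\Delta]^m$. Since $k$ is infinite, the latter embeds in $k[\Delta]\simeq L$. Thus $N$ is the kernel of a separable additive polynomial $\psi\colon\ga\to\ga$.

Let $\delta$ be the connecting homomorphism of $\psi$. It maps $k$ onto $\H^1(k,N)$, so we can choose $c\in k$ with $\epsilon_i\delta(c)=\epsilon_i\delta(a_i)-\chi_i$ for all $i$. Set $\phi=\psi+c$. Then $\phi^{-1}(a_i)$ is an $N$-torsor with class $\delta(a_i)-\delta(c)$, and $\epsilon_i$ sends this class to $\chi_i$. Hence $\chi_i$ vanishes on $\phi^{-1}(a_i)$.
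\end{proof}

\subsection{Gerbes on the affine line}

Write $\AA^1=\spec k[s]$ and $F=k(s)$. Then $K$ is the completion of $F$ at infinity.

\begin{proposition}\label{prop:line}
Assume that $k$ is infinite. Let $D$ be a finite group scheme of multiplicative type over $\AA^1$, having a filtration whose quotients are killed by $p$ and defined over $k$. Let $\alpha\in\H^2(\AA^1,D)$ be a class with $\alpha_K=0$.

Then there is a non-constant polynomial $\phi$ such that $\phi^*\alpha$ vanishes at the generic point. In particular, $\alpha$ vanishes at some rational point of $\AA^1$.
\end{proposition}

\begin{proof}
For a closed point $a\in\AA^1$, let $F_a$ be the fraction field of the strict henselization at $a$. Call a class in $\H^2(F,D)$ \emph{locally trivial} if it vanishes over $K$ and over every $F_a$. This property is preserved by pullback along non-constant polynomials. The class $\alpha$ is locally trivial, because $\H^2(-,\mu_n)$ vanishes on strictly henselian rings. We prove that every locally trivial class $\alpha\in\H^2(F,D)$ is killed by such a pullback.

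\smallskip
\emph{The constant case.} Suppose that $D=M$ is killed by $p$ and defined over $k$. Set $\Lambda=\Hom(\mu_p,M_{\ks})$. Over $\ks(s)$ the class $\alpha$ is a tuple of Brauer classes that are unramified at every point of $\PP^1_{\ks}$. Since $\Br(\PP^1_{\ks})=0$ \cite[Corollaire~5.8]{Gr}, they vanish.

The group $M$ has no non-trivial points over fields, and $\H^1(\ks(s),M)=\Lambda\otimes\ks(s)^*$. So the Hochschild--Serre spectral sequence identifies the group of classes that vanish over $\ks(s)$ with
\[
\H^1\bigl(\Gamma,\Lambda\otimes\ks(s)^*\bigr)=\H^1\bigl(\Gamma,\Lambda\otimes(\ks)^*\bigr)\oplus\bigoplus_{a\in\AA^1}\H^1(k(a),\Lambda)\,.
\]
Here we have factored rational functions into a constant and monic irreducible polynomials. The first summand is $\H^2(k,M)$. We call the other components of $\alpha$ its residues.

Under a finite étale morphism $\AA^1\to\AA^1$, residues pull back by restriction. By Lemma~\ref{lem:polynomial} we may therefore assume that they all vanish, so that $\alpha\in\H^2(k,M)$. Now $\H^2(k,M)\to\H^2(K,M)$ is injective, by the same spectral sequence, because $(\ks)^*$ is a direct summand of the $\Gamma$-module $(K\otimes_k\ks)^*$. Hence $\alpha=0$.

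\smallskip
\emph{An approximation property.} Let $0\to D'\to D\to M\to0$ be exact, with $M$ as above, and let $\partial$ be the connecting map. We claim that for every $b\in\H^1(K,M)$ there is a $b_0\in\H^1(F,M)$ with $\partial b=(\partial b_0)_K$.

Embed $M$ in a quasi-trivial $k$-torus, with quotient $S$. Then $S(K)$ surjects onto $\H^1(K,M)$. The kernel of the composite $S(K)\to\H^2(K,D')$ is the image of the $K$-points of a gerbe over $S_K$, so it is open. It remains to see that $S(F)$ is dense in $S(K)$.

The group $S(K)$ is generated by $S(k)$, by the values at $t$ of the cocharacters defined over $k$, and by the kernel of $S(k[[t]])\to S(k)$. Choose a smooth surjection $T\to S$ from a quasi-trivial torus. By Hensel's lemma this kernel lies in the image of $T(K)$, and $T(F)$ is dense in $T(K)$. The claim follows.

\smallskip
\emph{The general case.} We use induction on the length of the filtration, with $D'$ and $M$ as above. The image of $\alpha$ in $\H^2(F,M)$ is locally trivial, so after a polynomial base change it vanishes. Then $\alpha$ comes from a class $\alpha'\in\H^2(F,D')$. We have $\alpha'_K=\partial b$ for some $b\in\H^1(K,M)$. Subtracting $\partial b_0$ from $\alpha'$, we may assume that $\alpha'_K=0$.

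Since $D$ is of multiplicative type over the whole of $\AA^1$, it is diagonalizable over each $F_a$. Thus $\H^2(F_a,D)=\Hom(\widehat D,\Br F_a)$, and likewise for $D'$. The map of character groups $\widehat D\to\widehat{D'}$ is surjective, so $\H^2(F_a,D')\to\H^2(F_a,D)$ is injective. Hence $\alpha'$ is locally trivial, and the inductive hypothesis applies to it.

For the last statement, note that $\phi^*\alpha$ vanishes on a dense open subset of $\AA^1$, which has rational points.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:LN}}

Let $G$ be the group of $\cG$, write $G^0=U\times D$, and fix $x\in\cG(K)$. Apply Lemma~\ref{lem:etale} to $\cE=\cG\rig G^0$. If $k$ is finite, we conclude by Corollary~\ref{cor:infinitesimal}. So assume that $k$ is infinite. Replacing $\cG$ with $\cG\times_\cE\cE'$, we may assume that $G/G^0$ is a $p$-group.

If $G_{\mathrm{red}}$ centralizes $D$, set $N=[G^0,G]$. Otherwise it centralizes $U$, and we set $N=[G^0,G^0]$. In both cases $N\subseteq U$. By Proposition~\ref{prop:unipotent}, rational points of $\cG\rig N$ lift to $\cG$, so we may replace $\cG$ with $\cG\rig N$. Now $G^0$ is commutative and $U$ is central in $G$.

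Consider the morphisms
\[
\cG\longrightarrow\cU=\cG\rig D\longrightarrow\cE=\cG\rig G^0\,.
\]
The second is a gerbe banded by the unipotent group $\overline Z=G^0/D$, which is central in $G/D$. The identity component $Z$ of the center of $G$ surjects onto $\overline Z$. Both $Z$ and $\overline Z$ are defined over $k$.

By Proposition~\ref{prop:unipotent}, the image of $x$ in $\cE(K)$ is defined over $k[s]$. By Lemma~\ref{lem:unipotent}(1), this object over $k[s]$ lifts to some $y\in\cU(k[s])$. The image of $x$ in $\cU(K)$ is then the twist of $y_K$ by a class in $\H^1(K,\overline Z)$. Write this class as $z'+z''$, with $z'$ defined over $k[s]$ and $z''$ small. Being small, $z''$ lifts to $\H^1(K,Z)$. Twist $y$ by $z'$, and twist $x$ by the opposite of the lifting of $z''$. After these changes, $x$ maps to $y_K$.

The pullback of $\cG\to\cU$ along $y\colon\AA^1\to\cU$ is a gerbe, banded by a form $D_y$ of $D$ over $\AA^1$. Its class $\alpha\in\H^2(\AA^1,D_y)$ vanishes over $K$.

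Set $D_0=D$ and $D_{i+1}=D_i^p\,[D_i,G]$. Since $G$ acts on the $p$-group $\widehat D$ through a $p$-group, this filtration reaches $1$. Each $D_i/D_{i+1}$ is killed by $p$ and central in $G/D_{i+1}$, hence defined over $k$. So Proposition~\ref{prop:line} applies, and $\alpha$ vanishes at a rational point of $\AA^1$. This gives an object of $\cG(k)$. \qed

\section{Group schemes that are not mild}\label{sec:counterexamples}

\subsection{Minimal obstructions}

Let $A\times B\to C$ be a bimultiplicative pairing of finite group schemes, with $C$ commutative. Its \emph{Heisenberg group} is $(A\times C)\rtimes B$, where $b$ acts by $(a,c)\mapsto(a,\langle a,b\rangle c)$. We denote by $\Theta$ the Heisenberg group of the Cartier pairing $\alpha_p\times\alpha_p\to\mu_p$. If $C$ is killed by $p$, we denote by $E(C)$ that of the multiplication $C\times\ZZ/p\to C$.

\begin{lemma}\label{lem:groups}
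Let $G$ be a finite group scheme over an algebraically closed field, and assume that $G$ is not mild. The class $\mathfrak C$ of subquotients of powers of $G$ contains $\alpha_p\rtimes\mu_p$, or $\Theta$, or both $E(\alpha_p)$ and $E(\mu_p)$.
\end{lemma}

\begin{proof}
We begin with a remark. Let $P\in\mathfrak C$, let $C\subseteq P$ be central, and let $A,B\subseteq P$ be subgroups with $[A,B]\subseteq C$. The commutator is a pairing $A\times B\to C$. Its Heisenberg group embeds in $P^3$ by $(a,c,b)\mapsto(acb,a,b)$, so it lies in $\mathfrak C$.

If the pairing is non-trivial, replace $C$ with any simple quotient of $[A,B]$. Replace $A$ and $B$ with minimal subgroups on which the pairing is still non-trivial, and divide them by its kernels. Each of these operations replaces the Heisenberg group with a subquotient. At the end $A$, $B$ and $C$ are simple and commutative.

Suppose first that $G^0$ has a diagonalizable subgroup $T$ that is not central in $G^0$. By linear reductivity, $T$ acts non-trivially on $\Lie G$. Let $v$ be a vector of weight $\chi\neq0$. The elements $v^{[p]^i}$ with $i\ge1$ have weights $p^i\chi\neq\chi$. So the commutative height one subgroup $A$ generated by $v$ has a $T$-equivariant quotient $\alpha_p$ of weight $\chi$. Since $A\rtimes T$ embeds in $G^2$, we get $\alpha_p\rtimes\mu_p\in\mathfrak C$.

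Suppose now that all the diagonalizable subgroups of $G^0$ are central. They generate a diagonalizable subgroup $D$. A connected extension of diagonalizable groups is diagonalizable \cite[XVII, 7.1.1]{SGA3}. So $G^0/D$ contains no $\mu_p$ and is unipotent, and $G^0$ is nilpotent. Let $\gamma_n$ be the lower central series of $G^0$.

If $\gamma_2$ is not unipotent, some $\gamma_n/\gamma_{n+1}$ with $n\ge2$ has $\mu_p$ as a quotient. Apply the remark to the commutator $\gamma_{n-1}\times G^0\to\gamma_n/\gamma_{n+1}$ in $G^0/\gamma_{n+1}$. We obtain two connected groups of order $p$ that are Cartier dual to each other. Both must be $\alpha_p$, so $\Theta\in\mathfrak C$.

If $\gamma_2$ is unipotent, then $G^0=U\times D$, where $U$ is the inverse image of the unipotent part of $G^0/\gamma_2$. As $G$ is not mild, each $N\in\{U,D\}$ is acted on non-trivially by some element $\sigma$ of $p$-power order. The group $P=N\rtimes\langle\sigma\rangle$ is nilpotent. Set $N_0=N$ and $N_{i+1}=[N_i,P]$, and let $m$ be the largest index with $[N,\langle\sigma\rangle]\subseteq N_m$. Apply the remark to the commutator $N\times\langle\sigma\rangle\to N_m/N_{m+1}$ in $P/N_{m+1}$. We obtain $E(C)\in\mathfrak C$ for a simple subquotient $C$ of $N$. This $C$ is $\alpha_p$ if $N=U$, and $\mu_p$ if $N=D$.
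\end{proof}

\subsection{Symbols}

Let $F$ be a field of characteristic $p$. For $x,y\in F$, let $(x,y)\in\Br F$ be the class of the algebra with generators $X,Y$ and relations
\[
X^p=x\,,\qquad Y^p=y\,,\qquad XY-YX=1\,.
\]
Up to sign, this is the cup product of the classes of $x$ and $y$ in $\H^1(F,\alpha_p)=F/F^p$. Indeed, the algebra is the twist of the matrix algebra $(0,0)$ by $\alpha_p^2$, acting by translations on $X$ and $Y$. These translations are conjugations by truncated exponentials, whose commutator is the Cartier pairing.

We write $[a,b)$ for the cup product of $a\in F/\wp F$ and $b\in F^*/F^{*p}$. The identity $(YX)^p-YX=Y^pX^p$ shows that, with suitable sign conventions,
\begin{equation}\label{eq:symbol}
(x,y)=[xy,y)\qquad(y\neq0)\,.
\end{equation}

Suppose that $F$ has a discrete valuation $v$, with valuation ring $\cO$. Denote by $\bar x$ the initial form of $x\in F^*$ in the graded ring $\operatorname{gr}F$. Differentials of initial forms are taken in the fraction field of $\operatorname{gr}F$.

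\begin{lemma}\label{lem:local}\hfil
\begin{enumerate1}
\item If $v(xy)<0$ and $d\bar x\wedge d\bar y\neq0$, then $(x,y)\neq0$.
\item Let $y_j\in F^*$ be elements with $v(y_j)\le0$, such that the $d\bar y_j$ span a space of dimension at least $2$. If $(h,y_j)=0$ for all $j$, then $h\in F^p+\cO$.
\end{enumerate1}
\end{lemma}

\begin{proof}
For (1), filter the algebra by giving $X$ and $Y$ the values $v(x)/p$ and $v(y)/p$. Since $v(xy)<0$, the generators commute in the associated graded ring. This ring is therefore $(\operatorname{gr}F)[\bar x^{1/p},\bar y^{1/p}]$, which is a domain. So the algebra is a division algebra.

For (2), suppose that $h\notin F^p+\cO$. Subtracting $p$-th powers from $h$, we may assume that $v(h)<0$ and $d\bar h\neq0$. Then (1) applies to $h$ and some $y_j$, a contradiction.
\end{proof}

From now on $k=\FF_p(e_1,e_2,e_3,e_4)$. Note that $(e_1,e_2)\neq0$, by Lemma~\ref{lem:local}(1) for the valuation $-\deg$.

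\begin{lemma}\label{lem:global}
If $h\in k$ satisfies $(h,e_j)=0$ for $j=1,\dots,4$, then $h\in k^p$.
\end{lemma}

\begin{proof}
Write $h=\sum_\nu h_\nu^pe^\nu$, where $0\le\nu_j<p$. We may assume that $h_0=0$. Let $Z$ be a prime divisor of $\AA^4$. The $e_j$ that are units at $Z$ generate its residue field, which has transcendence degree $3$. So $h\in k^p+\cO_Z$ by Lemma~\ref{lem:local}(2). Since $\cO_Z=\bigoplus_\nu\cO_Z^pe^\nu$, all the $h_\nu$ are regular at $Z$.

Hence $h$ is a polynomial, none of whose monomials is a $p$-th power. If $h\neq0$, this contradicts Lemma~\ref{lem:local}(2) for the valuation $-\deg$.
\end{proof}

The group $\alpha_p^4=\underline{\Hom}(\alpha_p,\mu_p^4)$ acts on $\mu_p^4\times\alpha_p$. Twisting by the torsor $\pm(e_1,\dots,e_4)$, we obtain a commutative extension
\[
0\longrightarrow\mu_p^4\longrightarrow A\longrightarrow\alpha_p\longrightarrow0
\]
over $k$. It is killed by $p$ and split over $\kb$, and its connecting map is $h\mapsto\bigl((h,e_j)\bigr)_j$. By Lemma~\ref{lem:global},
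\begin{equation}\label{eq:rigid}
\text{the map }\H^1(k,A)\longrightarrow\H^1(k,\alpha_p)\text{ is zero.}
\end{equation}

\subsection{Two non-neutral gerbes}

In the rest of the paper, $K$ denotes the fraction field of the henselization of $k[t]$ at $t=0$.

Let $A'\times B\to C$ be a pairing of finite commutative $k$-groups, and let $\beta\in\H^2(k,C)$. The classifying stack of the Heisenberg group is a $C$-gerbe over $\cB A'\times\cB B$, with obstruction map given by the cup product. Subtracting the constant class $\beta$, we get a finite gerbe $\cG_\beta$ over $k$ whose group is the Heisenberg group. It is neutral over a field $F$ if and only if $\beta_F=a\cup b$ for some $a\in\H^1(F,A')$ and $b\in\H^1(F,B)$.

\begin{proposition}\label{prop:theta}
There is a non-neutral gerbe over $k$, with group $\Theta\times\mu_p^4$, that has a point over $K$.
\end{proposition}

\begin{proof}
Take the pairing $A\times\alpha_p\to\alpha_p\times\alpha_p\to\mu_p$, and $\beta=(e_1,e_2)$. Over $k$ all cup products vanish, by \eqref{eq:rigid}, while $\beta\neq0$.

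Over $K$ we have $(t^pe_1,e_j)=0$ for all $j$, by \eqref{eq:symbol} and Hensel's lemma. So $t^pe_1$ lifts to $\H^1(K,A)$. Finally, $(t^pe_1,t^{-p}e_2)=\beta$, again by \eqref{eq:symbol}.
\end{proof}

\begin{proposition}\label{prop:mixed}
There is a non-neutral gerbe over $k$, with group $E(\alpha_p^2\times\mu_p^{12})$, that has a point over $K$.
\end{proposition}

\begin{proof}
Take $C=\mu_p^4\times A\times A$, with the pairing $C\times\ZZ/p\to C$. Set $g=e_4$, $c_1=1$ and $c_2=e_1$. For $j=1,\dots,4$ define
\[
\beta_{0j}=(g^{p+1},e_j)\,,\qquad\beta_{lj}=[g\,c_l^pe_j^p,\,e_j)\quad(l=1,2)\,.
\]
Let $\beta=(\beta_0,\beta_1,\beta_2)\in\H^2(k,C)$ be the image of these classes.

\smallskip
\emph{The gerbe $\cG_\beta$ has a point over $K$.} Let $f=t^{-p}g$, and let $L=K(u)$ with $u^p-u=f$. We show that each component of $\beta_K$ is a cup product with $f$.

The residue field of $L$ is $k(g^{1/p})$, and it splits the $\beta_{0j}$. As $L$ is henselian, it splits them too. So they are of the form $[f,b_j)$.

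Let $J$ be the Galois module over $K$ with $\FF_p$-basis $\epsilon_0,\epsilon_1$ for which $\epsilon_0$ and $\epsilon=\epsilon_1+u\epsilon_0$ are invariant in $J\otimes K^{\mathrm s}$. It is an extension of $\ZZ/p$ by $\ZZ/p=\FF_p\epsilon_0$, with class $\pm f$. So for $l=1,2$ we must show that $\beta_l$ vanishes in $\H^2(K,J\otimes A)$.

Set $W=(J\otimes\ga)(K)=K\epsilon_0\oplus K\epsilon$. Then $\H^1(K,J\otimes\alpha_p)=W/\Phi W$ and $\H^1(K,J)=W/\wp W$. We claim that the connecting map
\[
\H^1(K,J\otimes\alpha_p)\longrightarrow\H^2(K,J\otimes\mu_p)^4
\]
sends $h\in W$ to $\bigl([he_j,e_j)\bigr)_j$, where the symbol denotes the cup product of $\H^1(K,J)$ with $\H^1(K,\mu_p)$. If $J$ is replaced with the module induced from $L$, this is \eqref{eq:symbol} over $L$, by Shapiro's lemma. Our $J$ is a quotient of the induced module, and the corresponding map on $W$ is surjective. The claim follows by functoriality.

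Take $h=tc_l\epsilon$. By Hensel's lemma there is a $y$ in the maximal ideal with $y-y^p=tc_le_j$. We have
\[
\wp(y\epsilon)=(y^p-y)\epsilon+fy^p\epsilon_0=-he_j+fy^p\epsilon_0\,.
\]
Moreover, $fy^p\equiv gc_l^pe_j^p$ modulo the maximal ideal, which is contained in $\wp K$. So $he_j\equiv gc_l^pe_j^p\epsilon_0$ modulo $\wp W$. Thus the connecting map sends $h$ to the image of $(\beta_{lj})_j$, and $\beta_l$ vanishes in $\H^2(K,J\otimes A)$.

\smallskip
\emph{The gerbe $\cG_\beta$ is not neutral.} Suppose that $\beta$ is a cup product with some class in $\H^1(k,\ZZ/p)$. By \eqref{eq:rigid}, all classes in $\H^1(k,A)$ come from $\H^1(k,\mu_p^4)$. So there are $u_1,u_2\in k$ and an extension of $k$ of degree at most $p$ that splits all the classes
\[
\beta_{0j}\qquad\text{and}\qquad\beta_{lj}-(u_l,e_j)\quad(l=1,2)\,.
\]
Set $\kappa=\FF_p(e_1,e_2,e_3)$ and $k_1=\kappa(\!(1/g)\!)$, with $v(g)=-1$. These classes are split by an extension $L/k_1$ of degree at most $p$. The residue field of $L$ has degree at most $p$ over $\kappa$, so in it $de_1,de_2,de_3$ span a space of dimension at least $2$. Hence Lemma~\ref{lem:local}(2) applies to $e_1,e_2,e_3$ in $L$.

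From the $\beta_{0j}$ we get $g^{p+1}\in L^p+\cO_L$. So $g=w^p+g'$ with $w\in L$ and $v(g')>0$. In particular $v(w)=-1/p$, and $1,w,\dots,w^{p-1}$ is a basis of $L$ over $k_1$. For $j\le3$ we have $\beta_{lj}=[wc_le_j,e_j)=(wc_l,e_j)$ over $L$. A second application of the lemma gives
\begin{equation}\label{eq:approx}
wc_l\in u_l+z_l^p+\cO_L\qquad\text{for some }z_l\in L\quad(l=1,2)\,.
\end{equation}

For $z=\sum_{i<p}a_iw^i$ with $a_i\in k_1$, set $z^*=z-a_0$. This operation is $k_1$-linear, it kills $k_1$, and it preserves $\cO_L$. If $v(z)\notin\ZZ$, then $z$ and $z^*$ have the same initial form. Write $w^p=\gamma+\rho$, where $\rho=(w^p)^*$. Then $\gamma\in k_1$ and $v(\gamma)=-1$. Also, either $\rho=0$, or $v(\rho)>-1$ and $v(\rho)\notin\ZZ$. We have
\[
z^p\equiv\sum_{i=1}^{p-1}a_i^p\bigl((\gamma+\rho)^i-\gamma^i\bigr)\pmod{k_1}\,.
\]
The $i$-th term, if it is not zero, has the same initial form as $ia_i^p\gamma^{i-1}\rho$. The valuations of the non-zero terms are therefore distinct and not integers. So $(z^p)^*$ is either zero, or has one of these initial forms.

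By \eqref{eq:approx}, $wc_l$ has the same initial form as $(z_l^p)^*$. Hence it has the initial form of $i_lb_l^p\gamma^{i_l-1}\rho$, for some $b_l\in k_1^*$ and $1\le i_l<p$. Taking the ratio, $e_1=c_2/c_1$ has the initial form of
\[
(i_2/i_1)\,(b_2/b_1)^p\,\gamma^{\,i_2-i_1}\,.
\]
Comparing valuations gives $i_1=i_2$. But then $e_1\in\kappa^p$, which is absurd.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:optimal}}

We go through the cases of Lemma~\ref{lem:groups}. If $\mathfrak C$ contains $\alpha_p\rtimes\mu_p$, it contains $\alpha_p^p\rtimes\mu_p$. We then use Example~\ref{ex:affine} with the division algebra $(e_1,e_2)$.

The group $\Theta\times\mu_p^4$ is a subgroup of $\Theta^5$, and $E(\alpha_p^2\times\mu_p^{12})$ is a subgroup of $E(\alpha_p)^2\times E(\mu_p)^{12}$. So in the other two cases, Propositions \ref{prop:theta} and \ref{prop:mixed} give a non-neutral gerbe $\cG$ over $k$ with $\cG(K)\neq\emptyset$, whose group is defined over $\FF_p$ and gives a member of $\mathfrak C$.

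A faithful vector bundle $\cV$ of rank $n$ makes $\cG$ into a category of structured spaces. Its unique geometric object has underlying space $\AA^n$ and field of moduli $k$, and is not defined over $k$. The point of $\cG(K)$ is defined over the function field of an étale neighborhood $B$ of $0\in\AA^1_k$, that is, of a smooth connected curve with a rational point. Trivializing $\cV$ over this function field, we obtain a dominant rational map from $Y=B\times\AA^n$ to $\cV$, and hence to the compression. So this object is a counterexample. \qed

\end{document}
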